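# A Decidable Dichotomy for Omega-Regular Games under Strong Transition Fairness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two-player games on graphs in which the environment is bound by *strong transition fairness*: a live edge is taken infinitely often if its source is visited infinitely often. This assumption is known to be almost free for Rabin conditions on the vertices. A general specification must first be turned into an automaton, however, and taking the product with the automaton changes the assumption.

We determine the complexity of these games for every ω-regular specification $L$. If fair winning and almost-sure winning for $L$ coincide on all game graphs, the known symbolic fixpoint algorithm solves the game in polynomial time. In every other case the game is NP-complete, and no symbolic algorithm built from predecessor operators solves it in any number of steps. It is decidable which case applies. Thus, unless P = NP, a single fixpoint algorithm handles every tractable specification.

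## 1 Introduction

Reactive synthesis constructs a system by solving a game against its environment. Many such games can be won only if the environment is fair. A common way to express fairness is to declare some environment edges *live*. The winning condition then becomes

$$\textsf{Strong Transition Fairness}\ \Rightarrow\ L. \tag{1}$$

Banerjee, Majumdar, Mallik, Schmuck and Soudjani [4] gave symbolic algorithms for (1) when $L$ is a Rabin, parity, Muller or GR(1) condition on the vertices. Their cost does not depend on the number of live edges. They also showed that, for these conditions, live edges can stand in for random ones. By contrast, general strong fairness leads to Rabin games, which are NP-complete [11].

An LTL formula is usually not a condition on the set of recurring vertices. The standard remedy is to multiply the game graph by a deterministic automaton. In the product, though, a live edge must be taken *in every automaton state* in which its source recurs. This promises more than (1) does. Aminof, De Giacomo and Rubin [3] pointed out, in the setting of planning, that the product can therefore give wrong answers. Their correct algorithm treats fairness as a general Streett assumption.

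This leaves a basic question: for which specifications is transition fairness cheap? The answer is sensitive to small changes. For a response property and its negation we obtain

$$\square(a\to\lozenge b):\ \text{polynomial time},\qquad\quad \lozenge(a\wedge\square\neg b):\ \text{NP-complete}. \tag{2}$$

In this paper we answer the question for all ω-regular languages. Call $L$ *tame* if, on every game graph, the system wins against a fair environment exactly when it wins almost surely against random live edges. There are three contributions.

**(I)** Every specification that is not tame has NP-complete fair games. One graph on which fairness and probability disagree is enough to encode satisfiability. Every tame specification is solved by the algorithm of [4] on the product.

**(II)** For symbolic algorithms the dichotomy is unconditional. The winning region can be computed with Boolean operations and predecessor operators if and only if $L$ is tame.

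**(III)** Tameness is decidable, although its definition quantifies over all game graphs.

The relation between fairness and probability goes back to Pnueli [19]. Pnueli and Zuck [20] obtained a notion that is complete for temporal logic by requiring fairness relative to every past formula. Aminof, Ball and Kupferman [2] studied model checking under transition fairness. Later algorithms for fair games [13, 21] concern conditions on vertices. Ordinary parity games have recently been shown to be in P [17] (see [10] for explicit bounds), and Streett games have faster algorithms [12]. These advances concern games whose winning condition is already placed on the graph, so they do not address the effect of the product.

Our proofs borrow three familiar devices: hypergraph 2-coloring, counters that bound the delay of a fair strategy (as in finitary fairness [1]), and Büchi's transition profiles. The main new step, Theorem 3.5, turns any disagreement between fairness and probability into one that hinges on a single live edge.

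## 2 Preliminaries

### 2.1 Two-Player Games

**Game graphs.** A *game graph* $G$ consists of a finite set $V=V_0\uplus V_1$ of vertices, edges $E\subseteq V\times V$, live edges $E^\ell\subseteq E\cap(V_1\times V)$, a labeling $\lambda\colon V\to\Sigma$ and an initial vertex $v^0$. Every vertex $v$ has a nonempty set $E(v)$ of successors. Player $i$ moves at the vertices of $V_i$. A *play* is an infinite path from $v^0$. Strategies are deterministic and may depend on the history. A vertex or edge *recurs* on a path if it occurs infinitely often.

**Winning conditions.** Fix an ω-regular language $L\subseteq\Sigma^\omega$ and a deterministic parity automaton $\mathcal D$ for it, with states $Q$, initial state $q^0$ and transition function $\delta$. A run is accepting if its largest recurring color is even. A play is *accepted* if its label sequence lies in $L$, and *rejected* otherwise.

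The product $G\times\mathcal D$ starts in $(v^0,q^0)$. It has an edge $(v,q)\to(w,\delta(q,\lambda(v)))$ for each $(v,w)\in E$, which is live if $(v,w)$ is live.

A *Streett condition* is a finite set of pairs $(\mathit{Req}_i,\mathit{Resp}_i)$ of edge sets. A path satisfies it if, for each $i$, some edge of $\mathit{Resp}_i$ recurs whenever some edge of $\mathit{Req}_i$ does. We use two standard facts.

- **(F1)** In a game with an ω-regular winning condition, one of the players has a finite-memory winning strategy [6].
- **(F2)** For a Streett condition $A$ on $G$, the condition $A\Rightarrow L$ is a Rabin condition on $G\times\mathcal D$. If Player 0 can win it, she can win with a memoryless strategy on the product [11, 16].

### 2.2 Fair Adversarial Games

A path is *fair* if every live edge with a recurring source recurs. This is a Streett condition. Player 0 *wins $G$ fairly* if she has a strategy under which every fair play is accepted. The problem $\mathrm{Fair}(L)$ asks whether she wins a given game graph fairly.

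The same graph has a stochastic reading. At a vertex with live edges, a uniformly random live edge is taken with probability $1/2$, and otherwise Player 1 chooses any edge. Player 0 *wins $G$ almost surely* if some strategy of hers makes the play accepted with probability 1 against every opponent.

The following is essentially the reduction of [4, Section 5]. A proof is in Appendix A.1.

**Proposition 2.1.** *If Player 0 wins $G$ fairly, she wins $G$ almost surely. She wins $G$ almost surely if and only if she wins $G\times\mathcal D$ fairly.*

### 2.3 Symbolic Computations over Game Graphs

The basic set transformers are those of [4]:

$$
\begin{aligned}
\mathrm{Pre}^\exists_0(X)&=\{v\in V_0\mid E(v)\cap X\ne\emptyset\},\\
\mathrm{Pre}^\forall_1(X)&=\{v\in V_1\mid E(v)\subseteq X\},\\
\mathrm{Lpre}^\exists(X)&=\{v\in V_1\mid E^\ell(v)\cap X\neq\emptyset\}.
\end{aligned}
$$

A *symbolic algorithm* starts from the sets $V_0$, $V_1$ and $\lambda^{-1}(a)$ for $a\in\Sigma$. It forms new sets by Boolean operations and these transformers. It may test sets for emptiness and may know $n=|V|$. This covers the evaluation of all μ-calculus formulas over these operators.

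## 3 Fair Adversarial Omega-Regular Games

### 3.1 The Dichotomy

**Definition 3.1.** The language $L$ is *tame* if Player 0 wins fairly every game graph that she wins almost surely.

**Theorem 3.2.** *Let $L$ be an ω-regular language.*

1. *If $L$ is tame, then $\mathrm{Fair}(L)$ is in P, and a symbolic algorithm computes the winning region in polynomially many steps.*
2. *If $L$ is not tame, then $\mathrm{Fair}(L)$ is NP-complete, and no symbolic algorithm computes the winning region.*
3. *Given an automaton or an LTL formula for $L$, it is decidable whether $L$ is tame.*

**Example 3.3.** Let $L$ be $\lozenge(a\wedge\square\neg b)$. Consider the graph below, with initial vertex $s$ and live edges dashed:

$$s\dashrightarrow a,\quad s\to b,\quad a\to t,\quad b\to t,\quad t\dashrightarrow u,\quad t\to s,\quad u\to s,\quad u\to z,\quad z\to z.$$

Player 0 owns only $u$. The vertices $a$ and $b$ carry their names as labels, and all others carry a third letter.

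If Player 0 waits, the path $s\,a\,t\,u$ occurs almost surely. She then moves to $z$ and wins. A fair Player 1, however, can alternate between $a$ and $b$ and move to $u$ exactly after $b$. Then every $a$ is followed by a $b$, whatever she does. So $L$ is not tame, which gives the second half of (2).

The formula $\square\lozenge(a\wedge\bigcirc\!\bigcirc b)$ is not tame either. Take the two loops $s\dashrightarrow b\to a\to s$ and $s\to t\to s$. Alternating between them is fair and rejected. Almost surely, the first loop is taken twice in a row infinitely often.

### 3.2 Proof Outline

A graph showing that $L$ is not tame may be huge, and all its vertices may be live. Moreover, we cannot insert vertices into it to encode a formula, because this would change the label sequence. The proof passes through two normal forms, one looser and one stricter than such a graph.

**Witnesses.** A *strategy graph* over $G$ is a finite graph $P$ in which every vertex lies over a vertex of $G$, with a root over $v^0$. A vertex over $v\in V_1$ has exactly one successor over each $w\in E(v)$, and no others. A vertex over $v\in V_0$ has exactly one successor, which lies over some $w\in E(v)$. An edge of $P$ is live if it lies over a live edge. Thus $P$ describes a finite-memory strategy of Player 0, and fairness in $P$ means fairness in each memory state.

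**Definition 3.4.** A *witness* for $L$ consists of a game graph $G$, a Streett condition $S$ on $G$, and a strategy graph $P$ over $G$, such that:

- **(W1)** Player 1 has a strategy under which every play is fair, satisfies $S$, and is rejected.
- **(W2)** Every infinite path from the root of $P$ that is fair in $P$, and whose projection satisfies $S$, projects to an accepted play.

Allowing an arbitrary $S$ is what will let us bound the size of witnesses.

**Critical pairs.** Let $K$ be a game graph, and let $g$ be a non-initial Player 1 vertex with exactly one live edge. Let $K'$ be $K$ with an added *twin* $g'$, which has the same owner, label, incoming edges, outgoing edges and live edge as $g$. We call $(K,g)$ a *critical pair* if the following hold.

- **(C1)** Every predecessor $x_3$ of $g$ ends an *approach*. This is a path $x_1x_2x_3$ of non-initial Player 0 vertices whose two edges are the only ones leaving $x_1,x_2$ and the only ones entering $x_2,x_3$.
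- **(C2)** Every path from $g$ or from the initial vertex reaches a Player 0 vertex within two steps.
- **(C3)** Player 0 wins $K'$ fairly, but does not win $K$ fairly.

**Theorem 3.5.** *If $L$ has a witness, then it has a critical pair.*

In the graph built for this theorem, Player 1 announces his future moves as an ultimately periodic path. The announced path provides room for extra choices without changing any label. All old assumptions are enforced by counters. If copying the new live vertices never helps Player 0, then Player 1 has a way of winning that is closer to being fair in $P$. By (W2), he can improve only finitely often. The proof is in Appendix A.2.

**Theorem 3.6.** *If $L$ has a critical pair, then $L$ is not tame, $\mathrm{Fair}(L)$ is NP-hard, and no symbolic algorithm computes the winning region.*

Here $g$ is replaced by one copy for each point of a hypergraph. Player 1 names a hyperedge, and Player 0 picks a copy in it. A 2-coloring lets her imitate $g$ and $g'$. Without a 2-coloring, Player 1 can make all copies behave like one. The proof is in Appendix A.3.

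**Theorem 3.7.** *There is a number $B$, computable from $\mathcal D$, such that if $L$ has a critical pair, then it has a witness in which $G$ and $P$ have at most $B$ vertices.*

The proof, in Appendix A.4, absorbs all live edges but one into $S$. It then keeps boundedly many paths between consecutive visits to $g$.

*Proof of Theorem 3.2.* Suppose $L$ is tame. By Proposition 2.1, it suffices to solve the fair parity game on $G\times\mathcal D$. Write the parity condition with $k$ Rabin pairs. The main algorithm of [4] solves this game in $O((n|Q|)^{k+2}k!)$ symbolic steps. A subset of the product is a tuple $(X_q)_{q\in Q}$ of subsets of $V$. Applying a basic transformer $\mathit{pre}$ to it gives the components $\bigcup_a\big(\lambda^{-1}(a)\cap\mathit{pre}(X_{\delta(q,a)})\big)$. So this is a symbolic algorithm on $G$, and part 1 follows.

Suppose $L$ is not tame, and let $G$ be won almost surely but not fairly. By Proposition 2.1 and (F2), a finite-memory strategy wins $G\times\mathcal D$ fairly. Let $P$ be its strategy graph, with the automaton state kept in the memory, and let $S$ be empty. Then (W2) holds, and (W1) follows from (F1). Together with Theorems 3.5–3.7, this shows that the following are equivalent:

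- $L$ is not tame;
- $L$ has a witness;
- $L$ has a critical pair;
- $L$ has a witness of size at most $B$.

Theorem 3.6 now gives the lower bounds in part 2. For membership in NP, guess a memoryless strategy as in (F2) and check that it admits no fair rejected play. This is a Streett emptiness test, which takes polynomial time.

For part 3, enumerate the finitely many triples $(G,S,P)$ of size at most $B$. Condition (W1) is a finite ω-regular game, and (W2) is an inclusion of ω-regular languages. Both are decidable. ∎

### 3.3 Complexity

**Tame specifications.** Almost-sure parity games reduce in polynomial time to parity games [9], which are in P [17, 10]. For tame $L$, the running time can therefore be made polynomial in $G$ and $\mathcal D$ together.

**All other specifications.** Here an exponential dependence on the number of live edges cannot be avoided under the Exponential Time Hypothesis (ETH) [14]. The dichotomy also persists for symbolically represented graphs.

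**Corollary 3.8.** *If $L$ is not tame and ETH holds, then $\mathrm{Fair}(L)$ cannot be solved in time $2^{o(|E^\ell|)}n^{O(1)}$. For game graphs described by Boolean circuits, $\mathrm{Fair}(L)$ is in EXPTIME if $L$ is tame, and NEXPTIME-complete otherwise.*

*Proof.* The reduction in Appendix A.3 maps a 3-CNF formula with $N$ variables to a polynomial-size graph with $2N+O(1)$ live edges. This gives the first claim.

Each vertex of that graph is named by an element of a fixed finite set together with at most one literal or clause index. Adjacency is determined by inspecting at most one clause. A circuit describing the formula thus yields circuits describing the graph, and succinct 3-SAT is NEXPTIME-complete [18]. The upper bounds follow by writing out the graph. ∎

### 3.4 Specialized Specifications

Safety languages are tame, because Player 1 can give positive probability to any finite compliant path. Further tame languages arise in two ways.

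**Corollary 3.9.** *If $L$ is tame, then so is $\big(\bigwedge_i(\square\lozenge a_i\to\square\lozenge b_i)\big)\Rightarrow L$, for any finitely many old or new propositions $a_i,b_i$.*

*Proof.* Otherwise the implication has a witness. Adding the premise to its Streett condition, and forgetting the new propositions, gives a witness for $L$. ∎

A language is *positional* if memoryless strategies suffice for Player 0 in all games with that objective and with letters on the edges. Casares and Ohlmann [7] proved two closure properties of positional ω-regular languages. Adding a neutral letter preserves positionality. The union of two such languages is positional if one of them is prefix-independent.

**Theorem 3.10.** *Every positional ω-regular language is tame.*

*Proof.* Suppose Player 0 wins $G$ almost surely. Replace each vertex with live edges by a Player 0 vertex carrying a neutral letter, followed by $|Q|$ copies of the original vertex. By choosing the copy that matches the current state of $\mathcal D$, she simulates $G\times\mathcal D$. So she wins the new graph fairly, by Proposition 2.1.

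Her objective there is the union of $L$, extended by a neutral letter, and the Rabin condition "the play is unfair". By [7], she has a memoryless winning strategy. It uses only one copy of each vertex, so it also wins $G$ fairly. ∎

The response property $\square(a\to\lozenge b)$ is positional by the characterization in [5]. This gives the first half of (2).

## 4 Conclusion

Unless P = NP, strong transition fairness is tractable for an ω-regular specification exactly when it has the same effect as random choice. In that case the fixpoint algorithm of [4] applies to the product. Otherwise the game is NP-complete, as it is under general strong fairness.

Two questions remain open. Our decision procedure is an exhaustive search, and we do not know the complexity of deciding tameness. Also, our reduction uses environment choices that are not live. It therefore does not classify the planning domains of [3], in which all environment edges are live.

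## A Detailed Proofs

### A.1 Proof of Proposition 2.1

At each visit to its source, a live edge is taken with probability at least $1/(2n)$, whatever the history. So plays are almost surely fair, both in $G$ and in $G\times\mathcal D$. The two graphs define the same stochastic game. Hence a fair win on either one gives an almost-sure win on $G$.

Conversely, if Player 0 wins almost surely, she does so with a memoryless strategy on the product [8]. Take a fair play of the product that complies with this strategy. Its recurring edges form a strongly connected set $X$, which contains all live edges leaving its vertices. Player 1 can reach $X$ with positive probability and then choose uniformly among the edges of $X$. Almost surely, exactly $X$ recurs from then on. So the largest color in $X$ is even, and the play is accepted. ∎

### A.2 Proof of Theorem 3.5

Let $(G,S,P)$ be a witness. Let $A=\{(\mathit{Req}_i,\mathit{Resp}_i)\mid 1\le i\le r\}$ be the Streett condition "fair in $G$, and $S$".

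#### Schemes

An infinite path of $P$ is *$j$-rich* if it is fair in $P$, or if at least $j$ edges of $P$ recur on it. A *$j$-scheme* is a nonempty set $Z$ of plays of $G$ with the following four properties. Here a *history* means a nonempty finite prefix of a play in $Z$.

- **(Z1)** The histories form a regular language. Every play whose nonempty finite prefixes are all histories lies in $Z$.
- **(Z2)** Every play in $Z$ satisfies $A$ and is rejected.
- **(Z3)** A history ending in $V_0$ remains a history when it is extended by any edge.
- **(Z4)** For each history $\eta$ and each vertex $p$ of $P$ over its last vertex, some $j$-rich path from $p$ projects to a continuation of $\eta$ in $Z$.

A $0$-scheme exists. By (W1) and (F1), Player 1 has a finite-memory strategy as in (W1), and we take the plays compliant with it. For (Z4), let Player 0 follow $P$ from $p$.

If $j$ exceeds the number of edges of $P$, there is no $j$-scheme. Indeed, (Z4) for the history $v^0$ and the root would give a path that is fair in $P$. By (Z2), its projection satisfies $S$ and is rejected, contradicting (W2).

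So we can fix a $j$-scheme $Z$ such that no $(j+1)$-scheme exists. Take a deterministic automaton for its histories, with $b$ states, whose state determines the last vertex read. We make two observations.

First, a factor of a history with no $\mathit{Resp}_i$-edge contains at most $b$ occurrences of $\mathit{Req}_i$-edges. Otherwise two of them end in the same automaton state. Repeating the part between them gives a play that lies in $Z$ by (Z1) and violates (Z2).

Second, the paths allowed in (Z4) form a nonempty ω-regular set, which depends only on $p$ and on the automaton state after $\eta$. Choose an ultimately periodic member $\xi(\eta,p)$ that depends only on these data. This gives a finite list of paths, each of which projects to a path satisfying $A$. Present each listed path as a stem followed by a cycle, where the stem already traverses all edges of the cycle.

#### The graph $K_1$

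Each vertex of $K_1$ lies over a vertex of $G$ and inherits its label. Each edge lies over an edge of $G$.

Every vertex stores an *account* $(\kappa,F)$, with $\kappa\in\mathbb N^r$ and $F\subseteq E$. Each move adds its underlying edge to $F$. On entering a *start* or *gate* vertex (defined below), the account is *settled*:

- $\kappa_i$ is reset to $0$ if $F$ meets $\mathit{Resp}_i$;
- otherwise $\kappa_i$ is increased by one if $F$ meets $\mathit{Req}_i$;
- afterwards $F$ is emptied.

Apart from the account, a vertex stores only the data shown in its name. The initial vertex is $\mathrm{start}(v^0)$ with account $(0,\emptyset)$. The moves are as follows.

1. **Start.** For $v\in V_1$, Player 1 owns $\mathrm{start}(v)$. He chooses $w\in E(v)$. If $w\in V_0$, he moves to $\mathrm{ready}(w)$. If $w\in V_1$, he also commits to some $w'\in E(w)$ and moves to $\mathrm{ready}(w,w')$. Both kinds of ready vertex lie over $w$. For $v\in V_0$, the vertex $\mathrm{start}(v)$ behaves like $\mathrm{ready}(v)$.

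2. **Ready** (Player 0). At $\mathrm{ready}(w)$ she chooses $w'\in E(w)$. At $\mathrm{ready}(w,w')$ the vertex $w'$ is given. She moves either to $\mathrm{start}(w')$, or to $\mathrm{ask}(p)$ for a vertex $p$ of $P$ over $w'$.

3. **Ask** (Player 1). At $\mathrm{ask}(p)$ he announces a listed path $\xi$ with $\xi(0)=p$ and moves to $\mathrm{walk}(\xi,1)$.

4. **Walk** (Player 0). The vertex $\mathrm{walk}(\xi,t)$ lies over the same vertex $w$ of $G$ as position $t$ of $\xi$. She has three options.
   - She may *continue* to the next position of $\xi$, going around the cycle as often as she likes.
   - She may *quit* to $\mathrm{start}(w')$. If $w\in V_0$, then $w'$ is any successor of $w$. Otherwise $w'$ is the successor prescribed by $\xi$.
   - If $t$ is on the cycle, she may *offer* a live edge $f$ of $P$ whose source is on the cycle but which the cycle does not use. She then moves to $\mathrm{coin}(\xi,t',f)$, where $t'$ is the next position.

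5. **Coin** (Player 1). Let $e=(v,y)$ be the edge of $G$ under $f$. Since $\xi$ projects to a fair path, its cycle contains some edge over $e$. Two branches leave the coin. Each follows $\xi$ through at least three private Player 0 vertices and offers no choices. The *test branch* begins with a live edge and stops at an occurrence of the source of $f$. The *service branch* stops at a position where $\xi$ is about to take an edge over $e$. At its stopping position, each branch enters $\mathrm{gate}(e)$, which lies over $v$. Since $F$ no longer changes on the cycle, both branches enter the same gate, including its account.

6. **Gate** (Player 1). At $\mathrm{gate}(e)$ with $e=(v,y)$, he moves to $\mathrm{start}(w)$ for some $w\in E(v)$. The edge to $\mathrm{start}(y)$ is live.

There are no other live edges.

Call a finite path from the initial vertex *honest* if Player 1 obeys three rules on it:

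- at a start vertex, his move and any commitment extend the projected path to a history;
- at $\mathrm{ask}(p)$, after the projected history $\eta$, he announces $\xi(\eta,p)$;
- at a gate, he takes the edge prescribed by the announced path.

By (Z3) and the choice of $\xi(\eta,p)$, honest paths project to histories and can always be extended honestly. Let $K_1$ consist of the vertices and edges that lie on honest paths. It has the following properties.

**(a)** *$K_1$ is finite and retains all moves of Player 0, both edges of each coin, and the live edge of each gate.* The first observation gives $\kappa_i\le b$. Honesty restricts neither Player 0 nor the choice at a coin. Each gate is reached from a coin, and the service branch of that coin continues honestly through the gate's live edge.

**(b)** *Every play of $K_1$, honest or not, projects to a play satisfying $A$.* If the account is settled infinitely often, a violation of pair $i$ would make $\kappa_i$ unbounded. Otherwise the play eventually walks along a listed path forever.

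**(c)** *Player 0 does not win $K_1$ fairly.* Let Player 1 play honestly and alternate between the two edges of each coin. The projection lies in $Z$ by (Z1), so the play is rejected. It is fair at the coins. If a gate recurs, then some coin leading to it recurs. So does that coin's service branch, after which he takes the gate's live edge. Hence the play is fair.

#### Copying the gates

Let $K_P$ be $K_1$ with each gate replaced by one copy for each vertex of $P$. Player 0 chooses the copy at the last vertex of the branch. Property (b) still holds in $K_P$.

**Lemma A.1.** *Player 0 wins $K_P$ fairly.*

*Proof.* Suppose not. By (F1), Player 1 has a finite-memory strategy $\rho$ under which all plays of $K_P$ are fair and rejected. Let $Z'$ be the set of projections of these plays. We show that $Z'$ is a $(j+1)$-scheme, which is a contradiction.

Property (Z1) follows from finite memory and König's lemma. Property (Z2) follows from (b) and the choice of $\rho$.

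Let $\eta$ be a history of $Z'$, and take a $\rho$-compliant path over it. If the path ends at a coin, inside a branch or at a gate, let Player 0 continue walking instead of making her last offer. If it ends at an ask vertex, let her move to the corresponding start vertex instead. The new path is still compliant and lies over $\eta$. So we may assume that it ends at a start, ready or walk vertex. If this vertex lies over $V_0$, she can make every move of $G$ from it. This proves (Z3).

For (Z4), fix $p$ over the last vertex of $\eta$. Player 0 continues against $\rho$ as follows, tracking the path of $P$ from $p$ that lies over the play.

- She first quits, if she is at a walk vertex.
- Over $V_0$ she always makes the move of $P$.
- At each ready vertex she moves to the ask vertex of the next tracked vertex. The tracked path then follows the announced path $\xi$.
- If $\xi$ is fair in $P$, she walks along it forever. Otherwise she walks to its cycle and makes an offer, which is possible because $\xi$ is not fair.
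- She always enters the copy of a gate named by the tracked vertex at that gate.

If she eventually walks forever, the tracked path is fair in $P$, and hence $(j+1)$-rich.

Otherwise some $\mathrm{coin}(\xi,t',f)$ recurs. The path $\xi$ is $j$-rich and not fair, so its cycle has at least $j$ distinct edges. They are traversed before each visit to this coin, so they all recur on the tracked path.

Let $p'$ be the source of $f$. The play is fair in $K_P$, so the test branch of this coin recurs. Hence copy $p'$ of its gate recurs, and so does the live edge of that copy. After $\eta$, the copy is entered only when the tracked vertex is $p'$. Therefore $f$ also recurs on the tracked path. Since $f$ is not on the cycle, the tracked path is $(j+1)$-rich. This proves (Z4). ∎

Now pass from $K_1$ to $K_P$ by adding one gate copy at a time. By (c) and Lemma A.1, some step turns a graph $K$ that Player 0 does not win fairly into a graph $K'$ that she does. This step adds a twin of a gate $g$, so (C3) holds. The last three vertices of each branch give (C1). The initial vertex and all successors of gates are start vertices, so moves 1 and 2 give (C2). Thus $(K,g)$ is a critical pair. ∎

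### A.3 Proof of Theorem 3.6

Fix a critical pair $(K,g)$.

**Not tame.** Player 0 wins $K'$ fairly, hence almost surely. If she moves to $g$ whenever her strategy says $g'$, the distribution of label sequences is unchanged. So she wins $K$ almost surely, but not fairly.

**No symbolic algorithm.** Let $K''$ be $K'$ without the edges into $g'$. Its reachable part is that of $K$, so the initial vertex is winning in $K'$ and losing in $K''$.

Call a set *balanced* if it contains both twins or neither. The initial sets of a symbolic algorithm are balanced. Each operation on balanced sets gives the same balanced result in $K'$ and in $K''$. So every symbolic algorithm behaves identically on the two graphs, and it fails on at least one of them.

**NP-hardness.** We reduce from 3-SAT through hypergraph 2-coloring [15]. Given a formula, let the points be its literals and an extra point $\bot$. The hyperedges are $\{z,\neg z\}$ for each variable $z$, and $C\cup\{\bot\}$ for each clause $C$. A 2-coloring is *proper* if no hyperedge is monochromatic. Reading the color of $\bot$ as false shows that a proper 2-coloring exists exactly when the formula is satisfiable.

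From this hypergraph $H$, build $K[H]$ as follows.

- Replace $g$ by vertices $g_z$, one for each point $z$, each with the owner, label, outgoing edges and live edge of $g$.
-For each approach $x=x_1x_2x_3$, add a Player 1 vertex $c_x$ labeled $\lambda(x_2)$. For each hyperedge $h$, add a Player 0 vertex $h_x$ labeled $\lambda(x_3)$.
- Add the non-live edges $x_1\to c_x\to h_x\to g_z$ for $z\in h$.
- If $x_3$ has no successor left, delete $x_2$ and $x_3$.

Since $K$ is fixed, this takes polynomial time.

*Suppose $H$ has a proper coloring in red and blue.* Player 0 simulates a winning strategy for $K'$. At $x_1$ she already knows what it will do at $x_3$. If it will move to $g$, she goes to $c_x$ and answers the chosen hyperedge with a red point. If it will move to $g'$, she answers with a blue point. Otherwise she keeps to the original approach.

A fair play of $K[H]$ then corresponds to a fair play of $K'$ with the same labels. For instance, if $g$ recurs in the latter, then some red $g_z$ recurs in the former, and so does its live edge. Hence she wins $K[H]$ fairly.

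*Suppose $H$ has no proper 2-coloring.* By (F2), it suffices to defeat an arbitrary memoryless strategy $\sigma$ on $K[H]\times\mathcal D$.

An *entry* is a pair $\iota=(x,q)$ of an approach and an automaton state at $x_1$. It determines the automaton state at the vertices $h_x$. Let $I_\iota$ be the set of points that $\sigma$ chooses at these vertices in that state. Each $I_\iota$ meets every hyperedge. Any two of these sets intersect, since otherwise coloring one of them red and all other points blue would be proper.

Turn $\sigma$ into a strategy on $K$ by proceeding to $g$ whenever $\sigma$ moves to $c_x$. By (C3), some compliant play $\pi$ is fair and rejected. We lift $\pi$ to a $\sigma$-compliant play of $K[H]$. At a visit to $g$ through entry $\iota$, Player 1 can steer to any $g_z$ with $z\in I_\iota$ by choosing a suitable hyperedge.

If $g$ does not recur in $\pi$, every lift is fair. Otherwise, there is an entry $\iota^*$ through which, infinitely often, $\pi$ enters $g$ and then takes its live edge. Choose $z_\iota\in I_\iota\cap I_{\iota^*}$ for every entry $\iota$. On these special visits, let Player 1 rotate through all the points $z_\iota$. On any other visit, through an entry $\iota$, let him steer to $z_\iota$.

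Every copy of $g$ that is visited now has its live edge taken infinitely often. The lift is fair and rejected, so $\sigma$ does not win. ∎

### A.4 Proof of Theorem 3.7

"Bounded" will mean bounded by a number computable from $\mathcal D$.

The *profile* of a finite word records, for each starting state of $\mathcal D$, the final state and the largest color seen. The profile of an infinite word is the set of states from which it is accepted. Replacing factors by factors of equal profile preserves acceptance, as well as the states at the factor boundaries. There are boundedly many profiles, and each defines a regular or ω-regular set of words. So each is realized by a word, or an ultimately periodic word, with a description of bounded length.

Let $(K,g)$ be a critical pair. By (F2), fix a memoryless strategy $\sigma$ on $K'\times\mathcal D$ that wins $K'$ fairly.

#### Openings and segments

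An *opening* is a path of $K$ from $g$ or from the initial vertex, up to and including its first Player 0 vertex $w$. By (C2), it has at most three vertices. Its *type* consists of:

- its first vertex;
- whether it uses the live edge of $g$;
- its label sequence;
- the map sending each $q\in Q$ to the label of the vertex that $\sigma$ chooses at $(w,q)$.

The number of types is bounded.

A *segment* consists of an opening ending in $w$, a *declared state* $q$, and a $\sigma$-compliant continuation from $(w,q)$. In a *finite* segment, the continuation stops on first reaching $g$ or $g'$, which we call its *exit*. In an *infinite* segment, it avoids both twins forever and is fair in $K'$.

Every opening and every state belong to some segment, because Player 1 can rotate through the edges at each vertex.

The *tail* of a segment is its label sequence after the successor of $w$, not including the exit. By (C1), tails are nonempty.

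A *selector* $\tau$ maps each pair of a type and a state to a state. It defines a finite-memory strategy on $K$ as follows. At the end of each opening, Player 0 applies $\tau$ to its type and the true automaton state. She declares the result and follows $\sigma$ from the declared state, identifying $g'$ with $g$, until the next visit to $g$.

By (C3), some play $\pi_\tau$ compliant with this strategy is fair and rejected. We may choose it ultimately periodic together with the strategy's memory. It splits into segments. Let $X_\tau$ be the finite set of segments that recur in it. This set is empty if the play ends with an infinite segment.

Call two segments *equivalent* if they have the same opening type, declared state, tail profile and exit (or are both infinite), and if they belong to the same sets $X_\tau$. The number of selectors is bounded, so the number of classes is bounded. Each $X_\tau$ is a union of classes. We write $[X_\tau]$ for the set of these classes.

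#### The small witness

The graph $G^\circ$ has the following parts.

- It contains $g$ and an initial vertex.
- For each opening type, it has a path spelling that type's labels and ending in a Player 0 vertex. Types with the same first vertex share it. Types that use the live edge of $g$ also share that edge, as they do in $K$. This is the only live edge of $G^\circ$.
- At the end of each such path, Player 0 declares a state $q$. She moves to a separate Player 1 vertex for this type and this $q$, carrying the label that the type prescribes.
- There, Player 1 chooses a class with this type and this declared state. Each class has a private path, without choices, spelling a bounded nonempty representative of its tail profile. The path leads to $g$ if the class is finite, and into a final cycle otherwise.

Let $S^\circ$ require that the set of classes chosen infinitely often is a union of sets $[X_\tau]$, where the empty union is allowed. This is a Streett condition. Indeed, for each set $Y$ of classes, let $Y^-$ be the largest such union contained in $Y$. Take the pair whose requests are the edges choosing a class in $Y\setminus Y^-$, and whose responses are the edges choosing a class outside $Y$. Every such union satisfies all these pairs. Any other set $Y$ violates its own pair.

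Let $P^\circ$ be the strategy graph that remembers the automaton state and the exit of the most recent class, and that always declares the true state. Both $G^\circ$ and $P^\circ$ have bounded size.

**Verification of (W1).** Suppose (W1) fails. By (F1) and (F2), Player 0 has a memoryless strategy on $G^\circ\times\mathcal D$ under which all fair plays satisfying $S^\circ$ are accepted. Her only choices are declarations, so this strategy is a selector $\tau$.

Replace each segment of $\pi_\tau$ by the path for its class. States at the ends of openings are preserved, so the resulting play complies with $\tau$. It is rejected, it is fair at $g$, and its recurring classes are exactly $[X_\tau]$. This is a contradiction.

**Verification of (W2).** Take a path from the root that is fair in $P^\circ$ and satisfies $S^\circ$. Its recurring classes form a union $\bigcup_{\tau\in T}[X_\tau]$. Replace each class by one of its segments, rotating through the finitely many members of each recurring class.

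Declarations were truthful and profiles are preserved. The segments therefore join into a $\sigma$-compliant play of $K'$, which is accepted if and only if the original path is. We check that this play is fair in $K'$.

If its last segment is infinite, it is fair by definition. Otherwise:

- *At the twins.* The graph $P^\circ$ remembers which twin was entered, and opening types record the use of the live edge. So fairness in $P^\circ$ gives fairness at both $g$ and $g'$.
- *At all other vertices.* Exactly the segments in $\bigcup_{\tau\in T}X_\tau$ recur. With the twins identified, the recurring edges are the union of the recurring edges of the fair plays $\pi_\tau$ for $\tau\in T$. This union contains every live edge leaving any of its vertices.

Since $\sigma$ wins $K'$ fairly, the play is accepted. Thus $(G^\circ,S^\circ,P^\circ)$ is a witness of bounded size. ∎
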